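\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\BA}{\mathbb A}
\nc{\BG}{\mathbb G}
\nc{\CE}{\mathcal E}
\nc{\CF}{\mathcal F}
\nc{\CG}{\mathcal G}
\nc{\CL}{\mathcal L}
\nc{\CM}{\mathcal M}
\nc{\CP}{\mathcal P}
\nc{\CZ}{\mathcal Z}
\nc{\fg}{\mathfrak g}
\nc{\fZ}{\mathfrak Z}
\nc{\sfe}{\mathsf e}
\nc{\bj}{\mathbf j}
\nc{\ba}{\mathbf a}
\nc{\Conf}{{\on{Conf}}}
\nc{\Gr}{{\on{Gr}}}
\nc{\Ad}{\on{Ad}}
\nc{\Res}{\on{Res}}
\nc{\Whit}{{\on{Whit}}}
\nc{\DK}{{\on{DK}}}
\nc{\Lus}{{\on{Lus}}}
\nc{\sml}{{\on{sml}}}
\nc{\qmin}{q^{\on{min}}}
\nc{\oConf}{\overset{\circ}{\Conf}{}}
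\nc{\oCZ}{\overset{\circ}{\CZ}{}}
\nc{\oOmega}{\overset{\circ}{\Omega}{}}
\nc{\opi}{\overset{\circ}{\pi}{}}

\begin{document}

\title[Whittaker factorization algebras without quantum groups]
{On the Whittaker realization of quantum factorization algebras:
a proof without quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Gaitsgory identifies three direct images of the twisted Whittaker sheaf on the
Zastava space with the Lusztig, small and De Concini--Kac factorization algebras. We give a
short geometric proof, which is the same in all characteristics and needs a slightly weaker
hypothesis on the quantum parameter.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The context: two constructions of one factorization algebra}

\sssec{}

Let $G$ be a semi-simple simply-connected group with coroot lattice $\Lambda$, and let $q$ be a
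quantum parameter for $G$. Let $\Conf$ be the space of divisors on a curve colored by the negative
simple coroots. There are two ways to produce factorization algebras in $q$-twisted perverse
sheaves on $\Conf$.

\medskip

One can start from the sign local system on the multiplicity-free locus and extend it across the
diagonals. This uses only $\Lambda$ and $q$, and yields the algebras
$$\Omega^\Lus_q,\quad \Omega^\sml_q,\quad \Omega^\DK_q.$$
Or one can integrate an exponential sheaf along the fibers of the Zastava space of $G$. This yields
$$\Omega^\Lus_{q,\Whit},\quad \Omega^\sml_{q,\Whit},\quad \Omega^\DK_{q,\Whit}.$$

The main result of \cite{Ga2} (Theorems 6.2.5 and 6.2.6) is that the two triples coincide when $q$
\emph{avoids small torsion}. It is the Whittaker half of Gaitsgory's approach to the Fundamental
Local Equivalence.

\sssec{}

For non-torsion $q$ the result goes back to \cite{Ga1}. For the small algebra and most torsion $q$
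it is due to Lysenko \cite[Theorems 1.1.5 and 1.1.6]{Lys}.

\medskip

The proof of the general case in \cite{Ga2} is indirect. In characteristic $0$, it identifies
$\Omega^?_q$ with the algebras attached to quantum groups, and compares Lusztig's quantum Frobenius
with a geometric one coming from Drinfeld's compactification. Kashiwara's uniqueness theorem for
crystals then transports the result to characteristic $p$. The argument with the two Frobenius
structures is also the one followed in the recent paper \cite[Sect. 9.3]{TY}, and we know of no
other proof.

\ssec{What is proved here?}

\sssec{}

We prove all three isomorphisms directly, see Theorem \ref{t:main}. Quantum groups, the two Frobenius
structures, crystals, the stalks of the twisted intersection cohomology sheaf and local acyclicity over
$\on{Bun}_G$ are not used. From \cite{Ga2} we take only the setting. Besides the formalism of perverse
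sheaves and the basic properties of Zastava spaces listed in Sect.~\ref{ss:Zastava}, the one result
that we quote is Beilinson's lemma on unipotent twists.

\sssec{}

Our hypothesis is that on each simple factor the value of $q$ on a \emph{short} coroot has order
greater than the lacing number. In \cite{Ga2} this is required of a \emph{long} coroot. Among
non-degenerate parameters our hypothesis cannot be improved, see Remark \ref{r:sharp}.

\ssec{Strategy of proof: a bound on a pole, and a vector field}

\sssec{}

As in the earlier papers, the central point is the vanishing of the sub-top cohomology of
$S^0\cap S^{-,\lambda}$ with coefficients in the product of a Kummer sheaf and an exponential sheaf.
A point of $S^0$ has a polar part along each simple root. Only the locus where there is exactly one
pole, of order one, can contribute. Say that this pole is at the vertex $i$.

\medskip

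Remove the pole using the $i$-th copy of $SL_2$. Generically on each relevant component, a pole of
some order $a\geq 1$ then appears at another vertex $j$, and the Kummer sheaf has monodromy
$a\cdot q(\alpha_j)$ around its leading coefficient. A short limit argument (Lemma \ref{l:pole})
gives
$$a\leq -\langle\alpha_i,\check\alpha_j\rangle.$$
So the hypothesis on $q$ makes this monodromy non-trivial, and the contribution is zero.

\sssec{}

We also need the $!$- and $*$-direct images to $\Conf$ to agree. The Zastava space is a cone over
$\Conf$, and we add to it the hyperplane at infinity. Away from the vertex, multiplication by a
polynomial loop in $G$ gives a vector field that preserves the boundary and moves the residue
function. This reduces cleanness at infinity to that of $\exp(w/u)$ on the plane.

\begin{rem}
Several of the ingredients are borrowed, although we include their proofs.

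\medskip

The product decomposition in Lemma \ref{l:split} is from \cite{BG,BaGa}, and its effect on the Kummer
sheaf is in \cite[Sect. 7.4]{Ga2}. Lemma \ref{l:some pole} is known, see \cite[Proposition 7.1.7]{FGV}
and \cite{BFG}. The reduction to one simple pole appears in \cite{Ga1,Lys,Ga2}. The passage from the
sub-top vanishing to the statement about $\Omega^\DK_q$ is modelled on \cite[Sect. 6.5]{Ga2}.
Lemma \ref{l:pole} is a geometric form of a familiar inequality between string lengths in crystals
(compare the edge inequalities in \cite{Kam}). What we add is that this inequality settles the
remaining case.

\medskip

The comparison of the two direct images follows from \cite[Theorem 5.4.7]{Ga2}, which is proved
differently. Our vector field is an infinitesimal version of the stabilizer computation in
\cite{FGV}, and is related to the microlocal treatment of Whittaker coefficients in \cite{FR,NT}.
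The cleanness of $\exp(w/u)$ is what underlies the agreement of the two Fourier transforms \cite{KL}.
\end{rem}

\ssec{Organization}

In Sect.~\ref{s:setting} we recall the objects and state the theorem. In Sect.~\ref{s:proof} we deduce
it from three propositions. These are proved in Sects.~\ref{s:subtop}, \ref{s:clean} and
\ref{s:generic}.

\ssec{Conventions}

\sssec{}

The ground field $k$ is algebraically closed, and $X$ is a smooth connected curve. We put
$O=k[\![t]\!]$ and $K=k(\!(t)\!)$. Loci in affine Grassmannians are given their reduced structure.

\medskip

We write $T,B,B^-,N,N^-$ for the usual subgroups of $G$, and $\alpha_i$, $\check\alpha_i$,
$\check\varpi_i$ ($i\in I$) for the simple coroots, simple roots and fundamental weights.
Let $\Lambda^{\on{neg}}$ be the monoid generated by the $-\alpha_i$, and put
$|\lambda|=-\langle\lambda,\check\rho\rangle$ for $\lambda\in\Lambda^{\on{neg}}$.

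\medskip

Fix a pinning. It gives for each $i$ a map $SL_2\to G$, with root subgroups $x_i:\BG_a\to N$ and
$y_i:\BG_a\to N^-$, and a character $n\mapsto n_i$ of $N$. Let $V_i$ be the dual Weyl module of
highest weight $\check\varpi_i$. Let $v_i$ be a highest weight vector, and $v_i^*$ the
$N^-$-invariant covector with $v_i^*(v_i)=1$.

\sssec{}

Sheaves are taken in either of the two theories in which the Whittaker side is defined: holonomic
D-modules in characteristic $0$, or constructible $\overline{\mathbb Q}_\ell$-sheaves in
characteristic $p>0$. The field of coefficients is $\sfe$, and the t-structure is the perverse one.

\medskip

We denote by $\exp$ any non-trivial exponential (resp., Artin--Schreier) character sheaf on $\BG_a$.
Kummer local systems on $\BG_m$ form a group $\fZ$, written additively, and $\Psi_\zeta$ is the one
labelled by $\zeta\in\fZ$. Recall that $H^\bullet_c(\BG_a,\exp)=0$, that
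$H^\bullet_c(\BG_m,\Psi_\zeta)=0$ for $\zeta\neq0$, and that
\begin{equation} \label{e:Gauss sum}
H^\bullet_c(\BG_m,\Psi_\zeta\otimes\exp)\ \text{ is a line placed in degree $1$, for every $\zeta$.}
\end{equation}
For $\zeta\neq 0$ this line maps isomorphically to the cohomology without supports.

\section{The two triples of factorization algebras} \label{s:setting}

This section recalls the definitions of \cite[Sects. 1, 5 and 6.1]{Ga2} in the form in which we will
use them.

\ssec{The algebras attached to a quadratic form}

\sssec{} \label{sss:q}

The parameter is a restricted $W$-invariant quadratic form $q:\Lambda\to\fZ$, i.e., a sum
$$q=\sum_c \zeta_c\cdot\kappa_c,\qquad \zeta_c\in\fZ.$$
Here $c$ runs over the simple factors of $G$, and $\kappa_c$ is the invariant integer-valued form on
that factor which equals $1$ on short coroots. Put $\qmin=\sum_c\kappa_c$. Let
$\delta_c\in\{1,2,3\}$ be the lacing number. Our hypothesis is
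\begin{equation} \tag{H}
\on{ord}(\zeta_c)>\delta_c\quad\text{for all } c,
\end{equation}
infinite order being allowed. To avoid small torsion means that
$\on{ord}(\delta_c\cdot\zeta_c)>\delta_c$ for all $c$, and this implies (H).

\medskip

For $i\neq j$ in the factor $c$, the integers $\kappa_c(\alpha_j)$ and
$-\langle\alpha_i,\check\alpha_j\rangle\cdot\kappa_c(\alpha_j)$ are at most $\delta_c$. So (H) gives
\begin{equation} \label{e:H}
q(\alpha_j)\neq0,\qquad\text{and}\qquad a\cdot q(\alpha_j)\neq0\ \text{ whenever }\
1\leq a\leq-\langle\alpha_i,\check\alpha_j\rangle.
\end{equation}

\sssec{}

For $\lambda\in\Lambda^{\on{neg}}-0$, let $\Conf^\lambda$ be the space of
$\Lambda^{\on{neg}}$-valued divisors of degree $\lambda$ on $X$. It is smooth of dimension $|\lambda|$.
Let $\Conf$ be the disjoint union of these spaces, and $\jmath:\oConf\hookrightarrow\Conf$ the
complement of the diagonal divisor.

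\medskip

The form $q$ defines a factorization gerbe $\CG_q$ on $\Conf$, trivialized over $\oConf$. From now on,
sheaves on $\Conf$ and on Zastava spaces are twisted by $\CG_q$. Let $\oOmega_q$ be the factorization
algebra on $\oConf$ equal to $\sfe_X[1]$ on each $\Conf^{-\alpha_i}=X$. One sets
$$\Omega^\sml_q:=\jmath_{!*}(\oOmega_q).$$

\sssec{} \label{sss:hbar}

The other two algebras are defined using $\hbar$-adic sheaves over $R=\sfe[\![\hbar]\!]$. The formalism
is that of $\mathbb Z_\ell$-sheaves, see \cite[Sect. 2.3]{GaLu} and \cite[Appendix A]{Ga2}. The standard
functors commute with derived reduction modulo powers of $\hbar$, and an object is in degrees $\leq0$
if and only if its reduction modulo $\hbar$ is.

\medskip

In particular Nakayama's lemma holds: a perverse $\CP$ with $\hbar\CP=\CP$ is zero. The long exact
sequence for multiplication by $\hbar$ then shows that reduction is conservative, and that
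\begin{equation} \label{e:flat}
\text{an object whose reduction modulo $\hbar$ is perverse is itself perverse and torsion-free.}
\end{equation}

\sssec{}

Let $\Psi_\hbar$ be the Kummer sheaf over $R$ with exponent $\hbar$ (resp., monodromy $1+\hbar$).
Modulo $\hbar^m$ it is the unipotent Jordan block of size $m$. Let $q_\hbar$ be the sum of $q$ and
$\qmin$ times the class of $\Psi_\hbar$. One sets
\begin{equation} \label{e:DK}
\Omega^\DK_{q_\hbar}:=\jmath_*(\oOmega_{q_\hbar})\cap\jmath_{!*}(\oOmega_{q_\hbar}[\hbar^{-1}]),
\qquad \Omega^\DK_q:=\Omega^\DK_{q_\hbar}/\hbar,
\end{equation}
where both terms of the intersection are subobjects of $\jmath_*(\oOmega_{q_\hbar}[\hbar^{-1}])$.
The algebra $\Omega^\Lus_q$ is the Verdier dual of $\Omega^\DK_{-q}$.

\ssec{The Zastava space} \label{ss:Zastava}

\sssec{}

In $\Gr=G(K)/G(O)$ consider the loci
$$S^0=N(K)\cdot1,\qquad S^{-,\lambda}=N^-(K)\cdot t^\lambda,\qquad Y^\lambda=S^0\cap S^{-,\lambda}.$$
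The variety $Y^\lambda$ is empty unless $\lambda\in\Lambda^{\on{neg}}$, and $Y^0=\{1\}$. On $S^0$ we
have the function $\chi(n\cdot1)=\sum_i\Res(n_i\,dt)$.

\medskip

In the $\omega^\rho$-twisted Beilinson--Drinfeld Grassmannian over $\Conf$, the loci $Y^\lambda$ and
$S^0\cap\overline{S}{}^{-,\lambda}$ spread out to the open and the affine Zastava spaces
$$\oCZ\overset{\bj}\hookrightarrow\CZ\overset{\pi}\to\Conf,\qquad \opi:=\pi\circ\bj.$$
(In \cite{Ga2} our $\CZ$ is called $\CZ^-$.) The sum of the residues at the points of the divisor is a
function $\chi:\CZ\to\BG_a$.

\sssec{}

We will use the following standard properties, see \cite{BFGM} or the exposition in \cite{ADR}.

\begin{itemize}
\item[(Z1)] The maps $\pi$ and $\opi$, and hence $\bj$, are affine of finite type. Over $\Conf^\lambda$,
the scheme $\oCZ$ is smooth of dimension $2|\lambda|$.

\item[(Z2)] Both spaces factorize, and $\chi$ is additive under factorization. Over the point
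$\lambda\cdot x$ the fiber of $\oCZ$ is $Y^\lambda$, and that of $\CZ$ is the union of the $Y^\mu$ with
$\lambda\leq\mu\leq0$.

\item[(Z3)] Over $\Conf^{-\alpha_i}$, the function $\chi$ identifies $\oCZ\subset\CZ$ with
$X\times\BG_m\subset X\times\BA^1$.
\end{itemize}

\sssec{} \label{sss:Psi}

Here is how the twisting enters (see \cite{GL} and \cite[Sects. 5.2 and 7.4]{Ga2}). An integer-valued
invariant quadratic form $\kappa$ defines a factorization line bundle $\CL_\kappa$ on the Grassmannian.
It is trivialized along the positive semi-infinite orbit. Along the negative one, it is identified with
the pullback of a line bundle $\CL_\kappa^\Conf$ on $\Conf$. We have
$\CG_q\simeq\bigotimes_c(\CL^\Conf_{\kappa_c})^{\zeta_c}$. So the pullback of $\CG_q$ to $\oCZ$ is
trivialized, and the constant sheaf on $\oCZ$ can be regarded as a twisted sheaf $\Psi$.

\medskip

Locally on $\Conf$ we may trivialize the line bundles $\CL_\kappa^\Conf$, and with them $\CG_q$. Then
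$\CL_\kappa$ has two trivializations over $\oCZ$. Their ratio is an invertible function $f_\kappa$,
and $\Psi$ becomes the ordinary local system
\begin{equation} \label{e:Psi}
\Psi=\bigotimes_c f_{\kappa_c}^*(\Psi_{\zeta_c}).
\end{equation}
Replacing $q$ by $q_\hbar$ tensors it with $f_{\qmin}^*(\Psi_\hbar)$.

\medskip

On $\Gr$, the isomorphism class of $\CL_\kappa$ is invariant under $G(K)$. Up to a sign convention,
$T$ acts on the fiber at $t^\lambda$ by the character $b_\kappa(\lambda,-)$, where $b_\kappa$ is the
bilinear form of $\kappa$. Thus\footnote{The opposite convention replaces $\Psi$ by its inverse, which
affects none of the arguments.}
\begin{equation} \label{e:weight}
f_\kappa|_{Y^\lambda}\ \text{ has $T$-weight }-b_\kappa(\lambda,-),\qquad\text{where }\
b_\kappa(\alpha_i,-)=\kappa(\alpha_i)\cdot\check\alpha_i.
\end{equation}

\sssec{} \label{sss:local}

All of these objects depend only on the formal neighborhood of the divisor. Given $D\in\Conf$, choose
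a function $t$ near its support that is \'etale and injective on the support, and trivialize $\omega$ by
$dt$. We get an \'etale map from a neighborhood of $D$ to the configuration space of $\BA^1$, along which
the objects are pulled back. So an assertion that is \'etale-local on $\Conf$ need only be proved for
$X=\BA^1$.

\ssec{Statement of the theorem}

\sssec{} \label{sss:open}

Let $\CE$ be the perverse sheaf on $\oCZ$ equal to $\Psi\otimes\chi^*(\exp)[2|\lambda|]$ over
$\Conf^\lambda$, and let $\CE_\hbar$ be its analog for $q_\hbar$. The Whittaker factorization algebras
are
$$\Omega^\Lus_{q,\Whit}:=\pi_*\bj_!(\CE),\qquad\Omega^\sml_{q,\Whit}:=\pi_*\bj_{!*}(\CE),\qquad
\Omega^\DK_{q,\Whit}:=\pi_*\bj_*(\CE).$$
By Proposition \ref{p:clean} below, one can equally well write $\pi_!$. So these are also the objects
obtained in \cite[Sect. 6.1]{Ga2} by first extending to the compactified Zastava space.

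\medskip

The trivialization of $\CG_q$ over $\Conf^{-\alpha_i}$ is normalized so that, in terms of (Z3),
$$\CE=\sfe_X[1]\boxtimes(\Psi_{q(\alpha_i)}\otimes\exp)[1].$$
When $q(\alpha_i)\neq0$, its three extensions to $X\times\BA^1$ coincide. Hence, under (H),
factorization and a choice of basis in the lines \eqref{e:Gauss sum} identify each of the three algebras
over $\oConf$ with $\oOmega_q$. Lifting the bases, we likewise identify $\opi_!(\CE_\hbar)$ and
$\opi_*(\CE_\hbar)$ over $\oConf$ with $\oOmega_{q_\hbar}$.

\begin{thm} \label{t:main}
Suppose that $q$ satisfies {\em(H)}; this is the case if $q$ avoids small torsion. Then the above
identifications over $\oConf$ extend uniquely to isomorphisms of factorization algebras
$$\Omega^\Lus_{q,\Whit}\simeq\Omega^\Lus_q,\qquad\Omega^\sml_{q,\Whit}\simeq\Omega^\sml_q,\qquad
\Omega^\DK_{q,\Whit}\simeq\Omega^\DK_q.$$
\end{thm}

\section{Reduction to three geometric statements} \label{s:proof}

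We now formulate the geometric input, and derive Theorem \ref{t:main} from it.

\ssec{The statements}

\begin{prop} \label{p:subtop}
Suppose that $q$ satisfies {\em(H)} and that $|\lambda|\geq2$. Then
$$H^m_c(Y^\lambda,\Psi\otimes\chi^*(\exp))=0\quad\text{for }\ m\geq2|\lambda|-1.$$
\end{prop}

\begin{prop} \label{p:clean}
For any $q$ and for $?\in\{!,\,!*,\,*\}$, the map $\pi_!\bj_?(\CE)\to\pi_*\bj_?(\CE)$ is an isomorphism.
\end{prop}

\begin{prop} \label{p:generic}
For any $q$, the map $\bj_!(\CE_\hbar)\to\bj_*(\CE_\hbar)$ becomes an isomorphism once $\hbar$ is inverted.
\end{prop}

\begin{rem} \label{r:sharp}
The cases allowed by (H) and excluded in \cite{Ga2} are $\on{ord}(\zeta_c)=4$ when $\delta_c=2$, and
$\on{ord}(\zeta_c)=6$ or $9$ when $\delta_c=3$. Lysenko conjectured that Proposition \ref{p:subtop}
holds as soon as all $q(\alpha_i)$ are non-zero \cite[Conjecture 1.1.2]{Lys}. Such a form violates (H)
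only if $\on{ord}(\zeta_c)=2$ on a factor of type $G_2$, and in that case the vanishing is false by
\cite[Sects. 7.5--7.6]{Ga2}.
\end{rem}

\ssec{The small algebra}

\sssec{}

Since $\bj$ is affine, we have maps of perverse sheaves
$\bj_!(\CE)\twoheadrightarrow\bj_{!*}(\CE)\hookrightarrow\bj_*(\CE)$.
Since $\pi$ is affine, $\pi_*$ is right t-exact and $\pi_!$ is left t-exact. By Proposition
\ref{p:clean}, the three Whittaker algebras are therefore perverse. Applying $\pi_*$ to the surjection
and $\pi_!$ to the injection, we get
$$\opi_!(\CE)=\Omega^\Lus_{q,\Whit}\twoheadrightarrow\Omega^\sml_{q,\Whit}\hookrightarrow
\Omega^\DK_{q,\Whit}=\opi_*(\CE).$$

\sssec{}

Consider a divisor $D$ with $r$ distinct points and multiplicities $\lambda_1,\dots,\lambda_r$. By base
change and factorization, the $*$-fiber of $\opi_!(\CE)$ at $D$ is
$$\bigotimes_{m=1}^r R\Gamma_c(Y^{\lambda_m},\Psi\otimes\chi^*(\exp))[2|\lambda_m|].$$
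A factor with $|\lambda_m|=1$ is in degree $-1$ by \eqref{e:Gauss sum}. Any other factor is in degrees
$\leq-2$ by Proposition \ref{p:subtop}. So for $D\notin\oConf$ the fiber is in degrees $\leq-r-1$, while
divisors with $r$ points form a locus of dimension $r$.

\medskip

Thus the $*$-restriction of $\opi_!(\CE)$ to $\Conf-\oConf$ is in perverse degrees $\leq-1$. This means
that $\jmath_!(\oOmega_q)\to\opi_!(\CE)$ is surjective. Applying this to $-q$ and the inverse of $\exp$,
and dualizing, we find that $\opi_*(\CE)\to\jmath_*(\oOmega_q)$ is injective. Altogether we have maps
\begin{equation} \label{e:chain}
\jmath_!(\oOmega_q)\twoheadrightarrow\opi_!(\CE)\twoheadrightarrow\Omega^\sml_{q,\Whit}
\hookrightarrow\opi_*(\CE)\hookrightarrow\jmath_*(\oOmega_q),
\end{equation}
all equal to the identity over $\oConf$. Hence
$\Omega^\sml_{q,\Whit}\simeq\jmath_{!*}(\oOmega_q)=\Omega^\sml_q$.

\ssec{The De Concini--Kac and Lusztig algebras}

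\sssec{}

Consider the natural maps
$$\jmath_!(\oOmega_{q_\hbar})\overset{\beta_1}\longrightarrow\opi_!(\CE_\hbar)
\overset{\beta_2}\longrightarrow\opi_*(\CE_\hbar)\overset{\beta_3}\longrightarrow
\jmath_*(\oOmega_{q_\hbar}).$$
By \eqref{e:chain}, the four objects, the fiber of $\beta_1$ and the cone of $\beta_3$ all have perverse
reductions modulo $\hbar$. By \eqref{e:flat}, they are perverse and torsion-free. So $\beta_1$ is
surjective, and $\beta_3$ is injective with torsion-free cokernel.

\medskip

The map $\beta_2$ is the composition
$$\pi_!\bj_!(\CE_\hbar)\to\pi_*\bj_!(\CE_\hbar)\to\pi_*\bj_*(\CE_\hbar).$$
The first arrow is an isomorphism, because its reduction is one by Proposition \ref{p:clean}. The second
is an isomorphism after inverting $\hbar$, by Proposition \ref{p:generic}. It follows that
$$\opi_*(\CE_\hbar)[\hbar^{-1}]=\jmath_{!*}(\oOmega_{q_\hbar}[\hbar^{-1}]).$$

\sssec{}

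Since the cokernel of $\beta_3$ is torsion-free, $\opi_*(\CE_\hbar)$ is the intersection of
$\jmath_*(\oOmega_{q_\hbar})$ with $\opi_*(\CE_\hbar)[\hbar^{-1}]$. By \eqref{e:DK}, this intersection is
$\Omega^\DK_{q_\hbar}$. Reducing modulo $\hbar$, we obtain $\Omega^\DK_{q,\Whit}\simeq\Omega^\DK_q$. The
Verdier dual of this isomorphism, for $-q$ and the inverse of $\exp$, is
$\Omega^\Lus_{q,\Whit}\simeq\Omega^\Lus_q$.

\medskip

By \eqref{e:chain}, each pair of sheaves that we have compared consists of two subobjects of a
$*$-extension or of two quotients of a $!$-extension. A map between such sheaves is determined by its
restriction to $\oConf$, and this remains true after \'etale pullback. So the three isomorphisms are
unique and respect factorization. This proves Theorem \ref{t:main}. \qed

\section{The sub-top cohomology} \label{s:subtop}

In this section we prove Proposition \ref{p:subtop}. Everything takes place in $\Gr$.

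\ssec{Removing a pole}

\sssec{}

Define $p_i:S^0\to K/O$ by $p_i(n\cdot1)=n_i\bmod O$, and put $S_i=p_i^{-1}(0)$. Then
$S_i=N^i(K)\cdot1$, where $N^i=\{n\in N\mid n_i=0\}$ is the unipotent radical of the $i$-th minimal
parabolic. In particular, $S_i$ is stable under the $i$-th copy of $SL_2(O)$.

\medskip

For $a\geq0$, let $Y^\lambda_{i,a}\subset Y^\lambda$ be the locus where $p_i$ has a pole of order exactly
$a$. Thus $Y^\lambda_{i,0}=S_i\cap S^{-,\lambda}$. For $a\geq1$, put
$$P_a=\{c_at^{-a}+\dots+c_1t^{-1}\mid c_a\neq0\}\simeq\BG_m\times\BA^{a-1},$$
and for $z\in P_a$ put $g_z=y_i(z^{-1})\,t^{-a\alpha_i}\in B^-(K)$.

\begin{lem} \label{l:split}
For $a\geq1$, the map $(z,y)\mapsto g_z\cdot y$ is an isomorphism
$$P_a\times Y^{\lambda+a\alpha_i}_{i,0}\overset{\sim}\longrightarrow Y^\lambda_{i,a}.$$
It pulls $\Psi$ back to $c_a^*(\Psi_{a\cdot q(\alpha_i)})\boxtimes\Psi$.
\end{lem}

\begin{proof}
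In the $i$-th copy of $SL_2(K)$ we have
$$x_i(-z)\,g_z=\begin{pmatrix}0&-t^az\\(t^az)^{-1}&t^a\end{pmatrix}\in SL_2(O).$$
So $g_z$ carries $S_i$ onto $x_i(z)S_i=p_i^{-1}(z)$. It also carries $S^{-,\lambda+a\alpha_i}$ onto
$S^{-,\lambda}$. This proves the first assertion.

\medskip

Both $S_i$ and $S^{-,\lambda+a\alpha_i}$ are increasing unions of affine spaces. On each of them, a
trivialization of $g_z^*\CL_\kappa\simeq\CL_\kappa$ is therefore unique up to a scalar. Hence
$f_\kappa(g_z\cdot y)/f_\kappa(y)$ depends only on $z$. As an invertible function on $P_a$, it is a
constant times a power $c_a^m$. For $\tau\in T$ we have
$\tau g_z\tau^{-1}=g_{\check\alpha_i(\tau)z}$. Comparing weights by means of \eqref{e:weight}, we get
$m\cdot\check\alpha_i=a\cdot b_\kappa(\alpha_i,-)$, i.e., $m=a\cdot\kappa(\alpha_i)$. Now apply
\eqref{e:Psi}.
\end{proof}

\begin{lem} \label{l:some pole}
Let $\lambda\neq0$, and let $C$ be an irreducible component of $Y^\lambda$. Then some $p_i$ is not
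identically zero on $C$. Moreover, $\dim C\leq|\lambda|$.
\end{lem}

\begin{proof}
Suppose that all $p_i$ vanish on $C$. Then $C$ is an irreducible component of each
$S_i\cap S^{-,\lambda}$, which is stable under the connected group $y_i(k)$. These groups generate
$N^-(k)$, so $C$ is stable under $N^-(k)$.

\medskip

Let $V$ be the irreducible representation of highest weight $\check\rho$, with highest and lowest weight
vectors $v^+$ and $v^-$. For every $g\cdot1\in S^0$, the lattice $gV(O)$ contains $v^+$. So for
$g\cdot1\in C$ it contains $N^-(k)\cdot v^+$. This orbit spans $V$, whence $g^{-1}v^-\in V(O)$. But we can
take $g\in N^-(K)t^\lambda$, and then $g^{-1}v^-=t^{-|\lambda|}v^-$. This is a contradiction.

\medskip

Thus a dense open subset of $C$ lies in some $Y^\lambda_{i,a}$ with $a\geq1$. The bound on the dimension
follows from Lemma \ref{l:split} by induction on $|\lambda|$.
\end{proof}

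\ssec{The order of the next pole}

The following lemma takes the place of the quantum Frobenius.

\begin{lem} \label{l:pole}
Let $i\neq j$, and let $C\subset S^0$ be a $T$-stable subset such that
$y_i(t)\,t^{-\alpha_i}\cdot C\subset S_j$. Then at every point of $C$, the order of the pole of $p_j$ is at
most $-\langle\alpha_i,\check\alpha_j\rangle$.
\end{lem}

\begin{proof}
Let $v'\in V_j$ be the vector of weight $\check\varpi_j-\check\alpha_j$ such that $nv'=v'+n_jv_j$ for
$n\in N$. The subset
$$\Xi=\{g\cdot1\in\Gr\mid g^{-1}v'\in V_j(O)\}$$
is closed and contains $S_j$. Since $C$ and $S_j$ are $T$-stable, conjugation by $T$ shows that
$$y_i(ct)\,t^{-\alpha_i}\cdot C\subset S_j\subset\Xi\quad\text{for all }c\in k^\times.$$
Specializing to $c=0$, we get $t^{-\alpha_i}\cdot C\subset\Xi$. For $n\cdot1\in C$, this says that
$$n^{-1}t^{\alpha_i}v'=t^{-\langle\alpha_i,\check\alpha_j\rangle}\,(v'-n_jv_j)$$
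belongs to $V_j(O)$.
\end{proof}

\ssec{Proof of Proposition \ref{p:subtop}}

\sssec{}

Put $d=|\lambda|\geq2$. Decompose $Y^\lambda$ into the locally closed pieces
$Y_\ba=\bigcap_iY^\lambda_{i,a_i}$, where $\ba=(a_i)_{i\in I}$. It is enough to prove the vanishing in
degrees $\geq2d-1$ for each piece.

\medskip

Let $J=\{i\mid a_i>0\}$, and let $F\subset Y_\ba$ be given by $p_i=t^{-a_i}$ for $i\in J$. The group
$T_{\on{ad}}(O)=\prod_iO^\times$ acts on $Y^\lambda$, multiplying $p_i$ by the $i$-th coordinate. Acting
by the element with coordinates $t^{a_i}z_i$ for $i\in J$, and $1$ for $i\notin J$, we get an isomorphism
$$\Big(\prod_{i\in J}P_{a_i}\Big)\times F\overset{\sim}\longrightarrow Y_\ba.$$
In particular, $\dim F\leq d-|J|$.

\medskip

On the left-hand side, $\chi$ is the sum of the coefficients $c_1$. Over each connected component of $F$,
an invertible function is a monomial in the leading coefficients times a function on $F$. So by
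\eqref{e:Psi} our local system is an external product there, and the K\"unneth formula applies. If some
$a_i\geq2$, one of the factors is $H^\bullet_c(\BG_a,\exp)=0$. Otherwise, \eqref{e:Gauss sum} gives
$$H^m_c(Y_\ba,\Psi\otimes\chi^*(\exp))\simeq H^{m-|J|}_c(F,\Psi).$$

If $|J|\geq2$, this vanishes for $m\geq2d-1$ by dimension. The same holds if $J=\emptyset$, since then
$\dim F\leq d-1$ by Lemma \ref{l:some pole}. It remains to show that $H^{2d-2}_c(F,\Psi)=0$ when $J=\{i\}$
and $a_i=1$.

\sssec{}

Put $\mu=\lambda+\alpha_i\neq0$. By Lemma \ref{l:split}, we have $F=y_i(t)\,t^{-\alpha_i}\cdot F'$ for a
closed subset $F'\subset Y^\mu_{i,0}$, compatibly with $\Psi$. Hence
$$H^{2d-2}_c(F,\Psi)\simeq\bigoplus_CH^{2d-2}_c(C,\Psi),$$
where $C$ runs over the irreducible components of $F'$ of dimension $d-1=|\mu|$.

\medskip

Such a $C$ is an irreducible component of $Y^\mu$, and is therefore $T$-stable. By Lemma
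\ref{l:some pole}, some $p_j$ has a pole of order $a\geq1$ at the generic point of $C$. We have $j\neq i$,
because $C\subset S_i$. Thus $F\subset S_j$, and Lemma \ref{l:pole} gives
$a\leq-\langle\alpha_i,\check\alpha_j\rangle$. By \eqref{e:H},
$$a\cdot q(\alpha_j)\neq0.$$

The dense open subset $C^\circ=C\cap Y^\mu_{j,a}$ of $C$ is an irreducible component of $Y^\mu_{j,a}$. By
Lemma \ref{l:split}, it has the form $P_a\times C'$, and on it $\Psi$ is an external product whose first
factor is $c_a^*(\Psi_{a\cdot q(\alpha_j)})$. So $H^\bullet_c(C^\circ,\Psi)=0$. Since
$\dim(C-C^\circ)\leq d-2$, we conclude that $H^{2d-2}_c(C,\Psi)=0$. \qed

\section{Cleanness at infinity} \label{s:clean}

In this section we prove Proposition \ref{p:clean}. By Sect.~\ref{sss:local}, we may take $X=\BA^1$. We
work over one component $\Conf^\lambda$. It is an affine space, so \eqref{e:Psi} holds globally.

\ssec{Moving a point of the Zastava space}

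\sssec{} \label{sss:coordinates}

A point of $\Conf^\lambda$ with values in a reduced $k$-algebra $A$ is a tuple of monic polynomials
$Q_i\in A[t]$ of prescribed degrees. Put $Q=\prod_iQ_i$. By definition, a lift of this point to $\CZ$ is a
class
$$n\in N(A[t,Q^{-1}])/N(A[t])$$
such that the covectors
$$\phi_i:=Q_i\cdot(v_i^*\circ n)\in V_i^*\otimes A[t,Q^{-1}]$$
have no poles. It lies in $\oCZ$ when they also have no zeros. Since $\phi_i(v_i)=Q_i$, zeros can occur
only along $Q=0$. In this description $A[t]$ may be replaced by $A[t,E^{-1}]$, for any polynomial $E$
coprime to $Q$.

\medskip

Order the positive roots by height. Each class has a unique representative that is an ordered product of
elements of the root subgroups whose parameters are proper fractions. We use this representative. The
action of $\BG_m$ via $\rho:\BG_m\to T_{\on{ad}}$ scales each parameter with weight equal to the height of
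the root. So $k[\CZ]$ is non-negatively graded, with $k[\Conf^\lambda]$ in degree $0$ and $\chi$ in degree
$1$. The fixed locus is $\{n=1\}$.

\begin{lem} \label{l:move}
Let $z\in\CZ(k)$ be a point that is not fixed by $\BG_m$. There exist an \'etale neighborhood
$$(\sigma_0,s):(U,\tilde z)\to(\CZ\times\BA^1,(z,0))$$
and a map $\sigma_1:U\to\CZ$ such that:

\smallskip

\noindent{\em(a)} $\sigma_1=\sigma_0$ on the locus $s=0$;

\smallskip

\noindent{\em(b)} $\sigma_1^{-1}(\oCZ)=\sigma_0^{-1}(\oCZ)$;

\smallskip

\noindent{\em(c)} $\sigma_1$ is smooth, and $(\sigma_0,\chi\circ\sigma_1):U\to\CZ\times\BA^1$ is \'etale.
\end{lem}

\begin{proof}
\emph{Step 1: the direction.} Let $e_i\in\fg$ be the tangent vector to $x_i$. Let $\psi\in\fg^*$ be equal
to $1$ on each $e_i$, and to $0$ on $\on{Lie}(T)$ and on all other root spaces.

\medskip

The element $n$ attached to $z$ has a pole, say at $t=0$. Write $n\in b\cdot G(O)$ with
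$b\in N^-(K)t^\mu$. Then $\mu\in\Lambda^{\on{neg}}-0$, so $\langle\mu,\check\alpha_i\rangle<0$ for some
$i$. Since $N^-$ fixes $e_i$ modulo $\on{Lie}(B^-)$, we have
$$\psi(\Ad_be_i)=t^{\langle\mu,\check\alpha_i\rangle}\notin O.$$
But $\Ad_b\fg(O)=\Ad_n\fg(O)$. So the rational function $\psi(\Ad_n\xi)$ has a pole for some $\xi\in\fg$.

\medskip

As $G$ is simply-connected, $\fg$ is spanned by the conjugates of the $e_i$. We may thus take $\xi$ to be
the tangent vector of a homomorphism $\gamma:\BG_a\to G$. Choose $h\in k[t]$ such that
\begin{equation} \label{e:residue}
\sum_{Q(x)=0}\Res_x\big(h\cdot\psi(\Ad_n\xi)\,dt\big)\neq0.
\end{equation}

\emph{Step 2: the family.} Now let $(Q_i,n)$ denote the universal point of $\CZ$, and let $s$ be the
coordinate on $\BA^1$. We will multiply $n$ on the right by $\gamma(sh)$ and take the Gauss decomposition.

\medskip

The polynomial $\phi_i(\gamma(sh)v_i)\in k[\CZ][s,t]$ equals $Q_i$ at $s=0$. By Hensel's lemma, over an
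affine \'etale neighborhood $U$ of $(z,0)$ it factors as
$$\phi_i(\gamma(sh)v_i)=Q'_i\cdot E_i,$$
where $Q'_i$ is monic, and $(Q'_i,E_i)=(Q_i,1)$ on $s=0$. Put $Q'=\prod Q'_i$ and $E=\prod E_i$. Since
$E=1$ at $\tilde z$, we can shrink $U$ so that $E$ is coprime to $QQ'$. Put $A'=k[U][t,E^{-1}]$.

\medskip

The functions $v_i^*(n\gamma(sh)v_i)=Q'_iE_i/Q_i$ are invertible in $A'[(QQ')^{-1}]$. So over this ring
we can write $n\gamma(sh)=b'n'$ with $b'\in B^-$ and $n'\in N$, and then
\begin{equation} \label{e:new covectors}
Q'_i\cdot(v_i^*\circ n')=E_i^{-1}\cdot(\phi_i\circ\gamma(sh)).
\end{equation}
The right-hand side has coefficients in $A'$. By the Pl\"ucker embedding, the coefficients of the
covectors $v_i^*\circ(-)$ generate $k[N]$. Hence $n'\in N(A'[(Q')^{-1}])$, and $(Q'_i,n')$ is a $U$-point
of $\CZ$. We let $\sigma_1$ be this point.

\medskip

Property (a) is clear. Property (b) holds because $\gamma(sh)$ is an invertible matrix: the covectors
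\eqref{e:new covectors} have the same zeros as the $\phi_i$, and none of the latter lies on $E=0$.

\medskip

\emph{Step 3: the derivative.} The map $(\sigma_1,s):U\to\CZ\times\BA^1$ is a map of flat
$\BA^1$-schemes. By (a), it is \'etale on the fiber over $0$. So it is \'etale at $\tilde z$, and
$\sigma_1$ is smooth there.

\medskip

Finally, restrict to $\sigma_0^{-1}(z)$ and work modulo $s^2$. Then $n\gamma(sh)=(1+sh\Ad_n\xi)\,n$, so
$n'=(1+s\eta)\,n$, where $\eta$ is the projection of $h\Ad_n\xi$ to $\on{Lie}(N)$ along $\on{Lie}(B^-)$.
Therefore
$$\sum_in'_i=\sum_in_i+s\cdot h\cdot\psi(\Ad_n\xi).$$
Thus the derivative of $\chi\circ\sigma_1$ in $s$ at $\tilde z$ is the non-zero number \eqref{e:residue}.
After shrinking $U$, we obtain (c).
\end{proof}

\ssec{Passing to the normalization} \label{ss:normal}

\sssec{}

Let $Z$ be the normalization of $\CZ$ in $\oCZ$, i.e., the spectrum of the integral closure of $k[\CZ]$ in
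$k[\oCZ]$. It is normal and contains $\oCZ$ as a dense open subset. The map $Z\to\CZ$ is finite, so its
direct image carries each of the three extensions from $\oCZ$ to $Z$ to the corresponding extension to
$\CZ$. It is therefore enough to prove Propositions \ref{p:clean} and \ref{p:generic} for $Z$. We keep the
letters $\bj$, $\pi$, $\chi$.

\medskip

The ring $k[Z]$ is again non-negatively graded, and its part of degree $0$ is finite over
$k[\Conf^\lambda]$. The fixed locus $Z^0\subset Z$ is the preimage of that of $\CZ$.

\medskip

Lemma \ref{l:move} remains true for $Z$. Indeed, normalization commutes with smooth base change. So by (b),
the pullbacks of $Z$ along $\sigma_0$ and along $\sigma_1$ are both equal to the normalization of $U$ in
$\sigma_0^{-1}(\oCZ)$, which we take as the new $U$. Properties (b) and (c) are inherited by base change,
and (a) by density. From now on we use the lemma in this form.

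\begin{lem} \label{l:product}
Let $\CF=\bj_?(\Psi[2|\lambda|])$, where $?\in\{!,\,!*,\,*\}$. After shrinking $U$, the sheaves
$\sigma_1^*(\CF)$ and $\sigma_0^*(\CF)$ differ by tensoring with a rank one local system on $U$.
\end{lem}

\begin{proof}
The three extensions commute with smooth pullback. By (b) and \eqref{e:Psi}, it suffices to show that for
an invertible function $f$ on $\oCZ$, the ratio $\sigma_1^*f/\sigma_0^*f$ is invertible near $\tilde z$.
As $U$ is normal, we need only compare orders along a prime divisor $H\ni\tilde z$ lying outside
$\sigma_0^{-1}(\oCZ)$.

\medskip

For $m=0,1$, the closure $H_m$ of $\sigma_m(H)$ lies in $Z-\oCZ$. Since $\sigma_m$ is smooth, $H_m$ is a
prime divisor, and the order of $\sigma_m^*f$ along $H$ is that of $f$ along $H_m$. By (a), both $H_0$ and
$H_1$ contain $\sigma_0(H\cap\{s=0\})$. This set has dimension at least $\dim Z-1$, because $\{s=0\}$ is
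\'etale over $Z$. Hence $H_0=H_1$.
\end{proof}

\ssec{Proof of Proposition \ref{p:clean}}

\sssec{}

A sheaf on an open subset \emph{extends cleanly} if its $!$-extension maps isomorphically to its
$*$-extension. This property is local in the smooth topology. It is preserved by finite direct images, by
external products with any sheaf, and by tensoring with a local system on the ambient space.

\medskip

Let $u$ be a variable of degree $1$. The scheme $\widehat Z=\on{Proj}(k[Z][u])$ is proper over
$\Conf^\lambda$, and contains $Z$ as the locus $u\neq0$. So it suffices to show that
$$\CM:=\bj_?(\CE)=\CF\otimes\chi^*(\exp)$$
extends cleanly to $\widehat Z$.

\sssec{}

The scheme $\widehat Z$ is the quotient by $\BG_m$ of $\widetilde Z=(Z\times\BA^1)-(Z^0\times\{0\})$.
Over $Z$, the quotient map is $(z,u)\mapsto u^{-1}\cdot z$. We claim that cleanness may be checked after
pullback to $\widetilde Z$.

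\medskip

Indeed, let $\varphi\in k[Z]$ be homogeneous of degree $m>0$, and let $\Sigma\subset\widetilde Z$ be given
by $\varphi=1$. The action map $\BG_m\times\Sigma\to\{\varphi\neq0\}$ is a $\mu_m$-torsor, and hence is
\'etale up to a universal homeomorphism. So cleanness on $\widetilde Z$ implies cleanness on $\Sigma$. The
map $r$ from $\Sigma$ to the chart $\{\varphi\neq0\}=\Sigma/\mu_m$ of $\widehat Z$ is finite, and is a
$\mu_m$-torsor over $u\neq0$. So on this chart $r_*r^*\CM$ extends cleanly, and so does its direct summand
$\CM$. These charts cover $\widehat Z-Z$.

\sssec{}

Fix $z\in Z-Z^0$. On the connected component of $Z$ containing $z$, the functions $f_{\kappa_c}$ are
homogeneous, being units in a graded domain. So there the pullback of $\CM$ to $Z\times\BG_m$ is
$$(\CF\boxtimes\Psi_\zeta)\otimes(\chi/u)^*(\exp)$$
for some $\zeta\in\fZ$. We must show that it extends cleanly near $(z,0)$.

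\medskip

Pull it back further along the smooth map $\sigma_1\times\on{id}:U\times\BA^1\to Z\times\BA^1$. By Lemma
\ref{l:product}, up to a local system on $U$, the result is the pullback along the \'etale map
$$(\sigma_0,\chi\circ\sigma_1)\times\on{id}:U\times\BA^1\to Z\times\BA^1_w\times\BA^1_u$$
of the sheaf
$$\CF\boxtimes\CM_0,\qquad\CM_0:=u^*(\Psi_\zeta)\otimes(w/u)^*(\exp).$$

It remains to see that $\CM_0$ extends cleanly from $\BA^1_w\times\BG_m$ to the plane. Let $c\in\BG_a$ act
by $(w,u)\mapsto(w+cu,u)$. The sheaf $\CM_0$ is equivariant against $\exp$, and hence so is the cone of the
map between its two extensions. This cone is supported on the line $u=0$, where the action is trivial.
Since $\exp$ is non-constant, the cone is zero. \qed

\section{Inverting the formal parameter} \label{s:generic}

In this section we prove Proposition \ref{p:generic}. We again take $X=\BA^1$, fix $\lambda$, and work on
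the normal variety $Z$ of Sect.~\ref{ss:normal}.

\ssec{An equation for the boundary}

Put $f=f_{\qmin}$, so that $\CE_\hbar=\CE\otimes f^*(\Psi_\hbar)$. The next lemma is a weak form of a
well-known fact, cf. \cite{BFG}.

\begin{lem} \label{l:boundary}
The function $f$ is regular on $Z$, and its set of zeros is $Z-\oCZ$.
\end{lem}

\begin{proof}
Put $d=|\lambda|$. Since $\oCZ$ is a dense affine open subset, its complement is a union of prime divisors,
each of dimension $2d-1$. By (Z2) and Lemma \ref{l:some pole}, the fibers of $Z-\oCZ$ over $\Conf^\lambda$
have dimension at most $d-1$. So each of these divisors dominates $\Conf^\lambda$.

\medskip

By factorization and (Z3), \'etale-locally over $\oConf$ the pair $\oCZ\subset Z$ is the product of the
base with $\BG_m^d\subset\BA^d$. By \eqref{e:weight}, up to an invertible function on the base, $f$ is a
monomial whose exponents are among the positive integers $\qmin(\alpha_i)$. Thus $f$ has positive order
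along every component of $Z-\oCZ$. The lemma follows, since $Z$ is normal.
\end{proof}

\ssec{Proof of Proposition \ref{p:generic}}

\sssec{}

We use the following general fact, which holds in both sheaf theories. It is contained in the proof of
Beilinson's Key Lemma \cite[Sect. 2.1]{Be}; see also \cite[Sect. 2]{Re}.

\medskip

\noindent\emph{Let $f$ be a regular function on a variety, $\bj$ the embedding of the locus $f\neq0$, and
$\CE$ a perverse sheaf on this locus. There is an integer $\nu$ such that, for every $m$, the kernel and
the cokernel of}
$$\bj_!\big(\CE\otimes f^*(\Psi_\hbar/\hbar^m)\big)\to\bj_*\big(\CE\otimes f^*(\Psi_\hbar/\hbar^m)\big)$$
\emph{are annihilated by $\hbar^\nu$.}

\sssec{}

By Lemma \ref{l:boundary}, this applies to our $\bj$ and $\CE$. Let $\CP$ be a perverse cohomology sheaf of
the cone of $\bj_!(\CE_\hbar)\to\bj_*(\CE_\hbar)$. Then $\CP/\hbar^{\nu+1}\CP$ embeds into a cohomology
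sheaf of the reduction of this cone modulo $\hbar^{\nu+1}$, and so it is annihilated by $\hbar^\nu$. In
other words, $\hbar^\nu\CP=\hbar^{\nu+1}\CP$. By Nakayama's lemma, $\hbar^\nu\CP=0$. \qed

\end{document}
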